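\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\As}{\mathscr{A}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\xj}{\langle x\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1} \emph{#2}:}

\title[The linearised 2D Keller-Segel operator without matching]{Spectral analysis of the linearised two dimensional Keller-Segel operator without matched asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Keller-Segel system, blowup, spectral analysis, Darboux factorisation, Laguerre polynomials}

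\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collot, Ghoul, Masmoudi and Nguyen on the radial eigenvalues and eigenfunctions of the Keller-Segel operator linearised at a concentrated stationary state. The eigenvalue equation can be integrated once. In its integrated form it is solved on the whole half-line, for each mode, by a single contraction around a Laguerre operator. A Darboux factorisation shows that no eigenvalue is missed, and Cauchy's inequalities give all the bounds on derivatives. We correct one constant in the second order term of the eigenvalues, and obtain that term for every mode. The stability under perturbations follows from the same contraction.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the radial spectrum of the operator on $\mathbb R^2$
\[
\Ls^z f=\Delta f-\nabla\cdot(f\nabla\Phi_{U_\nu}+U_\nu\nabla\Phi_f)-\beta\nabla\cdot(zf),
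\]
where
\[
\Phi_f=-\frac1{2\pi}\ln|z|*f,\qquad U_\nu(z)=\frac{8\nu^2}{(\nu^2+|z|^2)^2},
\]
for $\beta>0$ of order one and $\nu>0$ small.

\subsection{Origin of the spectral problem}

The functions $U_\nu$ are stationary states of the Keller-Segel equation $\pa_tu=\Delta u-\nabla\cdot(u\nabla\Phi_u)$. Solutions can blow up in finite time by concentrating one of them faster than the parabolic rate, see \cite{HV,RSc,CGMN2}. In parabolic self-similar variables such a solution is close to $U_\nu$ with $\nu\to0$, and $\Ls^z$ drives the linearised flow.

For radial $f$, let $\zeta=|z|$ and let $m_f(\zeta)=\int_0^\zeta f(s)s\,ds$ be the partial mass. Then $\Ls^zf=\zeta^{-1}\pa_\zeta(\As^\zeta m_f)$, with
\[
\As^\zeta=\As_0^\zeta-\beta\zeta\pa_\zeta,\qquad
\As_0^\zeta=\pa_\zeta^2-\frac1\zeta\pa_\zeta+\frac1\zeta\pa_\zeta(Q_\nu\,\cdot),\qquad
Q_\nu=\frac{4\zeta^2}{\nu^2+\zeta^2}.
\]
The problem is thus to solve $\As^\zeta\phi=\lambda\phi$ on $(0,\infty)$, with estimates that hold at both scales $\zeta\sim\nu$ and $\zeta\sim1$.

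\subsection{Main results}

The eigenvalues were computed by Dejak, Lushnikov, Ovchinnikov and Sigal \cite{DLOS}. The complete result, with pointwise control of the eigenfunctions and of their dependence on the parameters, is due to Collot, Ghoul, Masmoudi and Nguyen \cite[Proposition 1.1]{CGMN}. Following \cite{CMR}, they build an inner and an outer solution, expand both to higher order, match them separately for the modes $n=0$, $n=1$ and $n\geq2$, and count their zeros. Lighter matching arguments were later used in \cite{CGMN3,HNS}, but they produce only two approximate eigenfunctions. We know of no other proof of the complete result.

The limit $\nu\to0$ of $\As^\zeta$ is singular, which in \cite{CGMN} rules out a bifurcation argument. Our observation is that such an argument does work once the equation has been integrated, see \eqref{eq:main}. The singular part of the limit is then carried by one explicit function. No splitting into zones, expansion of Kummer functions or counting of zeros is needed.

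Let $\As_0$ be the operator $\As_0^\zeta$ for $\nu=1$, written in the variable $r$. Its iterated kernel, and the constants which go with it, are
\[
T_0=\frac{r^2}{(1+r^2)^2},\qquad \As_0T_{j+1}=-T_j,\quad T_{j+1}=\Oc(r^2)\ \text{ as }r\to0,\qquad c_{n,j}=\frac{2^j\,n!}{(n-j)!}.
\]
At each step $T_{j+1}$ is determined up to a multiple of $T_0$. We fix any choice, for instance that of \cite{CGMN}. We put $\la r\ra=\sqrt{1+|r|^2}$ and
\[
D_\zeta^0=1,\quad D_\zeta^1=\pa_\zeta,\quad D_\zeta^2=\zeta\pa_\zeta\big(\zeta^{-1}\pa_\zeta\big),\qquad
w(\zeta)=\frac{\nu^2}{\zeta U_\nu}e^{-\beta\zeta^2/2}=\frac{(\nu^2+\zeta^2)^2}{8\zeta}e^{-\beta\zeta^2/2}.
\]
The spaces are $L^2_w=L^2((0,\infty),w\,d\zeta)$ and $H^2_w=\{\phi:\ D^k_\zeta\phi\in L^2_w,\ k=0,1,2\}$. Euler's constant is $\gamma$, and $H_n=\sum_{i=1}^n1/i$ with $H_0=0$. The constants in $\lesssim$ and $\Oc$ do not depend on $\zeta$, $\nu$ or $\beta\in[\beta_*,\beta^*]$, and $A\sim B$ means $A\lesssim B\lesssim A$.

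\begin{proposition}[Spectral properties of $\As^\zeta$]\label{pr:main}
The operator $\As^\zeta:H^2_w\to L^2_w$ is essentially self-adjoint, and its closure has compact resolvent. Let $\lambda_{0,\nu}\geq\lambda_{1,\nu}\geq\cdots$ be its eigenvalues. For $N\in\mathbb N$, $0<\beta_*<\beta^*$ and $\delta>0$, there is $\nu^*>0$ with the following properties whenever $0<\nu\leq\nu^*$, $\beta_*\leq\beta\leq\beta^*$ and $0\leq n\leq N$.

\noindent $(i)$ \textup{(Eigenvalues)} The eigenvalue $\lambda_{n,\nu}$ is simple and equals $2\beta(1-n+\tilde\alpha_{n,\nu})$, where
\begin{equation}\label{est:alpha}
\tilde\alpha_{n,\nu}=\frac1{2\ln\nu}+\frac{\ln2-\gamma-1-H_n-\ln\beta}{4|\ln\nu|^2}+\Oc\Big(\frac1{|\ln\nu|^3}\Big),\qquad
|\nu\pa_\nu\tilde\alpha_{n,\nu}|\lesssim\frac1{|\ln\nu|^2}.
\end{equation}

\noindent $(ii)$ \textup{(Eigenfunctions)} It has an eigenfunction
\begin{equation}\label{id:phi}
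\phi_{n,\nu}(\zeta)=\sum_{j=0}^nc_{n,j}\beta^j\nu^{2j-2}T_j\Big(\frac\zeta\nu\Big)+\tilde\phi_{n,\nu}(\zeta)
\end{equation}
such that, for $k=0,1,2$ and $Z\in\{1,\nu\pa_\nu,\beta\pa_\beta\}$,
\begin{align}
|D^k_\zeta Z\phi_{n,\nu}|&\lesssim\Big(1+\mathbf 1_{\{n\geq1\}}\ln\Big\la\frac\zeta\nu\Big\ra\Big)\Big(\frac\zeta{\nu+\zeta}\Big)^{2-(k\bmod2)}\frac{\la\zeta\ra^{2n+\delta}}{(\nu+\zeta)^{2+k}},\label{est:phi}\\
|D^k_\zeta Z\tilde\phi_{n,\nu}|&\lesssim\min\Big(\nu^2\Big\la\frac\zeta\nu\Big\ra^2,\frac1{|\ln\nu|}\Big)\Big(\frac\zeta{\nu+\zeta}\Big)^{2-(k\bmod2)}\frac{\la\zeta\ra^{2n+\delta}}{(\nu+\zeta)^{2+k}}.\label{est:tphi}
\end{align}
These eigenfunctions are mutually orthogonal in $L^2_w$, and
\begin{equation}\label{est:norm}
\|\phi_{0,\nu}\|_{L^2_w}^2=\frac{|\ln\nu|}8+\Oc(1),\qquad
\|\phi_{n,\nu}\|_{L^2_w}^2=\frac n4|\ln\nu|^2+\Oc(|\ln\nu|)\quad\text{for }n\geq1.
\end{equation}

\noindent $(iii)$ \textup{(Spectral gap estimate)} If $g\in L^2_w$ is orthogonal to $\phi_{0,\nu},\dots,\phi_{N,\nu}$, then in the sense of quadratic forms
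\[
\la g,\As^\zeta g\ra_{L^2_w}\leq\lambda_{N+1,\nu}\|g\|^2_{L^2_w}.
\]
\end{proposition}

\begin{remark}[A corrected constant]
This contains \cite[Proposition 1.1]{CGMN}, except for one constant which is incorrect there (we refer to the arXiv version). The second term of \eqref{est:alpha} is given in \cite{CGMN} for $n=0,1$, with the numerator $\ln2-\gamma-n-\ln\beta$, which exceeds ours by $1$. The difference comes from
\[
\int_0^rT_0(s)s\,ds=\ln r-\tfrac12+\Oc(r^{-2}),
\]
whose constant term is omitted in the proof of \cite[Lemma 2.2$(iii)$]{CGMN}. As a result $T_1+\frac12\ln r$ tends to $\frac12$, and not to $\frac14$ as stated there. Our value agrees for every $n$ with the expansion that follows Theorem 1 in \cite{DLOS}; see also \cite[Section 4]{DLV}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The sum in \eqref{id:phi}, and the cancellation in the tails of the $T_j$ which makes it an approximate eigenfunction, come from the inner analysis of \cite{CGMN}. We use that sum on the whole half-line. A Lyapunov-Schmidt reduction around Laguerre polynomials, with a logarithmic small parameter, was carried out by Had\v zi\'c and Rapha\"el \cite{HR} for the harmonic oscillator outside a small disc. The Schr\"odinger form of $\As^\zeta$ is in \cite{DLOS}. Exchanging the factors of $B^*B$ is the classical method of Darboux, see \cite{De}, and see \cite{RR} for its use in blowup problems.
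\end{remark}

The proof also covers the perturbed operator of \cite[Proposition 1.5]{CGMN},
\begin{equation}\label{def:P}
\bar\As^\zeta=\As^\zeta+\frac1\zeta\pa_\zeta(P\,\cdot),\qquad |P|+|\zeta\pa_\zeta P|\lesssim\frac{\nu^2}{|\ln\nu|}\frac{\zeta^2}{(\nu^2+\zeta^2)^2},
\end{equation}
where $P$ is real and $C^1$. The error on the eigenfunctions improves from $|\ln\nu|^{-1/2}$ to $|\ln\nu|^{-1}$.

\begin{proposition}\label{pr:pert}
Let $\bar w=w\exp(\int_0^\zeta P(s)\,ds/s)$. For $\nu$ small, $\bar\As^\zeta:H^2_{\bar w}\to L^2_{\bar w}$ is essentially self-adjoint with compact resolvent. Its first $N+1$ eigenvalues, and suitable eigenfunctions, obey
\[
|\bar\lambda_{n,\nu}-\lambda_{n,\nu}|\lesssim\frac1{|\ln\nu|^2},\qquad
\|\bar\phi_{n,\nu}-\phi_{n,\nu}\|_{L^2_w}\lesssim\frac{\|\phi_{n,\nu}\|_{L^2_w}}{|\ln\nu|}.
\]
\end{proposition}

Proposition \ref{pr:main} is proved in Section \ref{sec:main} and Proposition \ref{pr:pert} in Section \ref{sec:pert}. The non-radial coercivity estimate of \cite{CGMN} is independent of the spectral analysis, and we do not revisit it.

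\section{Proof of the spectral Proposition \ref{pr:main}}\label{sec:main}

We set
\[
x=\frac{\beta\zeta^2}2,\qquad\e=\frac{\beta\nu^2}2,\qquad L=-\ln\e,\qquad\psi(x)=\frac x{(x+\e)^2}=\frac2{\beta\nu^2}T_0\Big(\frac\zeta\nu\Big),
\]
and primes denote $\pa_x$. Then $D_\zeta^k=(\beta\zeta)^k\pa_x^k$ for $k\leq2$, and $\As_0^\zeta\phi=2\beta\big(x\phi'+\frac{x-\e}{x+\e}\phi\big)'$. Since $x\psi'=-\frac{x-\e}{x+\e}\psi$, we get
\begin{equation}\label{id:div}
\As_0^\zeta(\psi f)=2\beta\,(x\psi f')',\qquad(\As^\zeta-2\beta)(\psi f)=2\beta\,\big(x\psi(f'-f)\big)'.
\end{equation}
Hence $\phi=\frac\beta2\psi f$ satisfies $\As^\zeta\phi=2\beta(1-\mu)\phi$ as soon as
\begin{equation}\label{eq:main}
f'-f+\mu Kf=0,\qquad Kf:=\frac1{x\psi}\int_0^x\psi f.
\end{equation}
On functions vanishing at $0$, the operator $K$ tends to $K_0f=\int_0^xf(s)\,ds/s$ as $\e\to0$, and \eqref{eq:main} becomes Laguerre's equation for $K_0f$. The logarithms come only from the explicit function $K1$.

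Fix $n\in\mathbb N$ and $0<\delta\leq\frac12$. With $e_j=n!/(n-j)!$, define
\[
t_0=1,\qquad t_{j+1}=-\int_0^xKt_j,\qquad F=\sum_{j=0}^ne_jt_j,\qquad p=\sum_{j=0}^ne_j\frac{(-x)^j}{j!^2}.
\]
The function $F$ will correspond to the sum in \eqref{id:phi}, and $p$ is the $n$-th Laguerre polynomial. It is orthogonal in $L^2(e^{-x}dx)$ to the polynomials of lower degree, it solves $xp''+(1-x)p'+np=0$, and
\begin{equation}\label{id:Lag}
\int_0^\infty p^2e^{-x}dx=1,\qquad\int_0^\infty x(p')^2e^{-x}dx=n,\qquad\int_0^\infty p^2\ln x\,e^{-x}dx=H_n-\gamma.
\end{equation}
Indeed, the generalised Laguerre polynomials satisfy $\int_0^\infty(L_n^{(\alpha)})^2x^\alpha e^{-x}dx=\Gamma(n+\alpha+1)/n!$ and have leading coefficient $(-1)^n/n!$, see \cite[Section 5.1]{Sz}. The first identity is the case $\alpha=0$, and the second follows from the equation by parts. The third is the derivative at $\alpha=0$, because $\pa_\alpha L_n^{(\alpha)}$ has degree less than $n$.

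To avoid estimating derivatives, we let $x$ and $\e$ be complex. For small $\e_0>0$ put
\[
\Omega=\{\operatorname{Re}x>-\e_0/4\},\qquad\Dc=\{|\e-\e_0|<\e_0/4\},\qquad\ell=|\ln\e_0|.
\]
On $\Omega\times\Dc$ one has $\operatorname{Re}(x+\e)\geq\e_0/2$, so that $|x+\e|\sim|x|+\e_0$, and $|L|\sim\ell$. Integrals from $0$ to $x$ are taken along the segment. The $t_j$ are holomorphic on $\Omega\times\Dc$. Constants never depend on $\e_0$.

\begin{proposition}[Solution of the integrated equation]\label{pr:f}
For $\e_0$ small there are holomorphic functions $\sigma$ on $\Dc$ and $f$ on $\Omega\times\Dc$ which solve \eqref{eq:main} with $\mu=n+\sigma$. For $x,\e>0$ they are real and independent of $\e_0$. On $\Omega\times\Dc$,
\begin{gather}
\sigma=\frac1L+\frac{1+\gamma+H_n}{L^2}+\Oc(\ell^{-3}),\label{est:sigma}\\
|f-F|\lesssim\min(|x|,\ell^{-1})\xj^{n+\delta},\qquad|t_j|\lesssim|x|^j\ln(2+|x|/\e_0)\quad(j\leq n),\label{est:f}\\
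|f-1-Lxp'|\lesssim|x|^\delta\xj^n.\label{est:lead}
\end{gather}
\end{proposition}

The three subsections below prove this. We first deduce the main result from it.

\begin{proof}[Proof of Proposition \ref{pr:main}]
\step{1}{Self-adjointness}
We have $\As^\zeta=w^{-1}\pa_\zeta(w\pa_\zeta)+U_\nu$. So the unitary map $\phi\mapsto\sqrt w\phi$ onto $L^2(0,\infty)$ turns $2\beta-\As^\zeta$ into an operator $-\pa_\zeta^2+V_+$. By \eqref{id:div} this operator annihilates $g_*=\sqrt w\,\psi e^x$. Hence $V_+=\chi^2+\pa_\zeta\chi$, where
\[
\chi=\frac{\pa_\zeta g_*}{g_*}=\frac3{2\zeta}+\frac{\beta\zeta}2-\frac{2\zeta}{\nu^2+\zeta^2}.
\]
With $V_-=\chi^2-\pa_\zeta\chi$, we compute
\begin{align}
V_+&=\frac3{4\zeta^2}+\frac{\beta^2\zeta^2}4+\frac{2\beta\nu^2}{\nu^2+\zeta^2}-U_\nu,\nonumber\\
V_-&=-\frac1{4\zeta^2}+\frac{\beta^2\zeta^2}4-\beta+\frac{\nu^2(4+2\beta\zeta^2)}{\zeta^2(\nu^2+\zeta^2)}.\label{id:V}
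\end{align}
Both potentials are at least $\frac3{4\zeta^2}+\frac{\beta^2\zeta^2}4-C(\nu,\beta)$. Weyl's criterion \cite[Theorems X.7, X.8, X.10]{RS} says that $-\pa_\zeta^2+V$ is essentially self-adjoint on $C_c^\infty(0,\infty)$ if $V$ is continuous and $V-\frac3{4\zeta^2}$ is bounded below. The closure is then defined on the maximal domain. This applies to $V_\pm$. Both resolvents are compact, since the form norms control $\|\pa_\zeta g\|_{L^2}+\|\zeta g\|_{L^2}$.

It remains to see that $H^2_w$ lies in the maximal domain. As $\As^\zeta=D^2_\zeta+(Q_\nu/\zeta-\beta\zeta)\pa_\zeta+U_\nu$, only $\zeta\pa_\zeta\phi$ at infinity needs attention. For $g$ with compact support far from the origin,
\[
\int\zeta^2g^2w\lesssim-\int\zeta g^2\pa_\zeta w=\int(g^2+2\zeta g\pa_\zeta g)w,
\]
so $\|\zeta g\|_{L^2_w}\lesssim\|g\|_{L^2_w}+\|\pa_\zeta g\|_{L^2_w}$. Applying this to cut-offs of $\pa_\zeta\phi$ gives $\zeta\pa_\zeta\phi\in L^2_w$.

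\step{2}{Identification of the eigenvalues}
Let $B$ be the closure of $\pa_\zeta-\chi$ on $C_c^\infty(0,\infty)$. The self-adjoint operators $B^*B$ and $BB^*$ extend $-\pa_\zeta^2+V_+$ and $-\pa_\zeta^2+V_-$, so they are the closures found in Step 1. Since $g_*\notin L^2$, the operator $B$ is injective. It sends each eigenspace of $B^*B$ into the eigenspace of $BB^*$ with the same eigenvalue. Thus the $k$-th eigenvalue of $B^*B$ is at least that of $BB^*$.

The last term in \eqref{id:V} is positive. Without it, the substitution $g=\sqrt\zeta\,u$ turns $-\pa_\zeta^2+V_-$ into the oscillator $-\Delta+\beta^2|z|^2/4-\beta$ on radial functions in $\mathbb R^2$. The eigenvalues of the latter are $2\beta k$, $k\geq0$, and are simple. The min-max principle gives
\begin{equation}\label{est:count}
\lambda_{k,\nu}\leq2\beta(1-k)\qquad\text{for all }k\geq0.
\end{equation}

For each $n\leq N$, apply Proposition \ref{pr:f} with $\e_0=\e$ and put $\phi_{n,\nu}=\frac\beta2\psi f$. By \eqref{est:lead} this is a nonzero element of $L^2_w$, hence an eigenfunction with eigenvalue $2\beta(1-n-\sigma)$. As $0<\sigma<1$, we obtain $N+1$ distinct eigenvalues larger than $-2\beta N$. By \eqref{est:count} there are at most $N+1$ such eigenvalues, counted with multiplicity. So ours are $\lambda_{0,\nu},\dots,\lambda_{N,\nu}$, and they are simple. The orthogonality and $(iii)$ follow from the spectral theorem.

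We have $\tilde\alpha_{n,\nu}=-\sigma$ and $L=2|\ln\nu|+\ln2-\ln\beta$, so \eqref{est:sigma} is the expansion in \eqref{est:alpha}. Cauchy's inequality for $\sigma-1/L$ on $\Dc$ gives $\nu\pa_\nu\sigma=2\e\pa_\e\sigma=\Oc(\ell^{-2})$. This proves $(i)$.

\step{3}{Pointwise bounds}
Let $\hat t_j(x)=(4\e)^j(T_j/T_0)(\zeta/\nu)$. The sum in \eqref{id:phi} equals $\frac\beta2\psi\hat F$, with $\hat F=\sum_{j\leq n}e_j\hat t_j$. By \eqref{id:div} we have $(x\psi\hat t_{j+1}')'=-\psi\hat t_j$, and the $t_j$ obey the same recursion. The only solutions of $(x\psi t')'=0$ that are bounded near $0$ are the constants. By induction,
\[
\hat t_j=t_j+\sum_{i<j}b_{j-i}(4\e)^{j-i}t_i,\qquad b_j=\lim_{r\to0}T_j(r)/r^2.
\]
So $\hat F$ is holomorphic on $\Omega\times\Dc$, and $|\hat F-F|\lesssim\e_0\xj^{n-1}\ln(2+|x|/\e_0)$. Note that $\e_0\ln(2+|x|/\e_0)\lesssim\min(|x|+\e_0,\e_0\ell\xj)$. With \eqref{est:f} we obtain
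\[
|f|\lesssim\big(1+\mathbf 1_{\{n\geq1\}}\ln(2+|x|/\e_0)\big)\xj^{n+\delta},\qquad
|f-\hat F|\lesssim\min(|x|+\e_0,\ell^{-1})\xj^{n+\delta}.
\]

Let $G$ be $f/(x+\e)^2$ or $(f-\hat F)/(x+\e)^2$, and let $W$ be the corresponding right-hand side above. Then $\varphi=\frac\beta2xG$ is $\phi_{n,\nu}$ or $\tilde\phi_{n,\nu}$. For $x\geq0$, the polydisc with centre $(x,\e_0)$ and radii $(x+\e_0)/8$ and $\e_0/8$ lies in $\Omega\times\Dc$, and $W$ varies on it by a bounded factor. At $\e=\e_0$, Cauchy's inequalities give
\[
|\pa_x^i(\e\pa_\e)^mG|\lesssim W(x+\e)^{-2-i}\qquad(i\leq3,\ m\leq1).
\]
Now $Z\varphi=\frac\beta2xG_Z$, where $G_Z$ is $G$, $2\e\pa_\e G$ or $(2+x\pa_x+\e\pa_\e)G$. Using $D^k_\zeta=(\beta\zeta)^k\pa_x^k$ and $x+\e\sim(\nu+\zeta)^2$, we find
\[
|Z\varphi|\lesssim\frac{\zeta^2W}{(\nu+\zeta)^4},\qquad|D_\zeta^kZ\varphi|\lesssim\frac{\zeta^kW}{(\nu+\zeta)^{2+2k}}\quad(k=1,2).
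\]
These are \eqref{est:phi} and \eqref{est:tphi} with $2\delta$ in place of $\delta$, and $\delta$ is arbitrarily small.

\step{4}{Norms}
A change of variables gives $\|\phi_{n,\nu}\|_{L^2_w}^2=\frac1{16}\int_0^\infty\psi f^2e^{-x}dx$. We insert \eqref{est:lead}, and use $\int_0^\infty\psi e^{-x}dx=L+\Oc(1)$ and $0\leq x-x^2\psi\leq2\e$. For $n=0$ the integral is $L+\Oc(1)$. For $n\geq1$ it is $nL^2+\Oc(L)$, by \eqref{id:Lag}. This is \eqref{est:norm}.
\end{proof}

\subsection{Analysis of the approximate solution}

For functions on $\Omega\setminus\{0\}$ we use the norms
\[
\|v\|_X=\sup\frac{|v(x)|}{|x|^\delta\xj^n},\qquad\|h\|_Y=\sup\frac{|h(x)|}{|x|^{\delta-1}\xj^{n+1}}.
\]
We call $X$ and $Y$ the Banach spaces of holomorphic functions on $\Omega$ for which they are finite. Parametrising the segment gives
\begin{equation}\label{id:K}
Kv(x)=\int_0^1\kappa^2\,v(\tau x)\frac{d\tau}\tau,\qquad\kappa=\frac{\tau(x+\e)}{\tau x+\e}=1-\frac{(1-\tau)\e}{\tau x+\e},\qquad|\kappa^2-1|\lesssim\frac{\e_0}{\e_0+\tau|x|},
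\end{equation}
and $K_0$ is given by the same formula with $\kappa=1$. Since $\int_0^\infty\frac{\e_0}{\e_0+s}s^{\delta-1}ds\lesssim\e_0^\delta$, it follows that
\begin{equation}\label{est:K}
\|Kv\|_Y\leq\|Kv\|_X\lesssim\|v\|_X,\qquad\|(K-K_0)v\|_Y\lesssim\e_0^\delta\|v\|_X.
\end{equation}

We compare $Kt_j$ and $t_j$ with
\[
m_j=\frac{(-x)^j}{j!^2}(\ln x+L-1-2H_j),\qquad s_j=xm_j'=jm_j+\frac{(-x)^j}{j!^2}.
\]
Here $\arg x\in(-\pi,\pi]$. The cut is harmless, as these functions are only differentiated and integrated along rays from the origin. A direct computation gives $s_0=1$, $s_{j+1}=-\int_0^xm_j$ and $K_0s_{j+1}=m_{j+1}$.

\begin{lemma}[Properties of the iterated kernel]\label{lem:t}
For each $j\geq0$, on $\Omega\times\Dc$,
\[
|t_j|+|Kt_j|\lesssim|x|^j\ln(2+|x|/\e_0),\qquad|t_j-s_j|+|Kt_j-m_j|\lesssim\e_0^{1/2}|x|^{j-1/2}.
\]
\end{lemma}

\begin{proof}
Let $j=0$. For $|x|\leq3\e_0$ we have $|\kappa|\lesssim\tau$, so $K1$ is bounded, while $|m_0|\lesssim1+|\ln(|x|/\e_0)|$. For $|x|\geq3\e_0$,
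\[
K1=\Big(1+\frac\e x\Big)^2\Big(\ln(x+\e)+L-1+\frac\e{x+\e}\Big)=m_0+\Oc\Big(\frac{\e_0}{|x|}\ln\frac{|x|}{\e_0}\Big).
\]
This settles the case $j=0$.

Assume the bounds for $j$. Integration gives those for $t_{j+1}$ and $t_{j+1}-s_{j+1}$. Since $\kappa$ is bounded, $K$ preserves these two bounds. Finally,
\[
Kt_{j+1}-m_{j+1}=K(t_{j+1}-s_{j+1})+(K-K_0)s_{j+1},
\]
and \eqref{id:K}, together with $(1+|\ln y|)/(1+y)\lesssim y^{-1/2}$, gives
\[
|(K-K_0)s_{j+1}|\lesssim\int_0^{|x|}\frac{1+|\ln(s/\e_0)|}{1+s/\e_0}\,s^j\,ds\lesssim\e_0^{1/2}|x|^{j+1/2}.\qedhere
\]
\end{proof}

Since $e_{j+1}=(n-j)e_j$, we have $F'=-\sum_{j\leq n}(n-j)e_jKt_j$. Therefore
\begin{align*}
E_1&:=F'-F+nKF+p=\sum_{j=1}^ne_j\big[j(Kt_j-m_j)-(t_j-s_j)\big],\\
E_2&:=KF-Lp=q+\sum_{j=0}^ne_j(Kt_j-m_j),\qquad q:=\sum_{j=0}^ne_j\frac{(-x)^j}{j!^2}(\ln x-1-2H_j).
\end{align*}
Also $\sum_{j\leq n}e_js_j=1+Lxp'+\Oc(|x|^\delta\xj^n)$. Lemma \ref{lem:t} then yields
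\begin{equation}\label{est:E}
|E_1|\lesssim\e_0^{1/2}\xj^n,\qquad\|E_2-q\|_Y\lesssim\e_0^{1/2},\qquad\|q\|_Y+\|F-1-Lxp'\|_X\lesssim1.
\end{equation}
The function $q$ differs from $(\ln x-1-2H_n)p$ by a polynomial of degree less than $n$. By \eqref{id:Lag},
\begin{equation}\label{id:q}
\int_0^\infty qp\,e^{-x}dx=-(1+\gamma+H_n).
\end{equation}

\subsection{Analysis of the limit operator}

\begin{lemma}[Inversion]\label{lem:inv}
There is a linear map $S:Y\to X\times\mathbb C$, of norm $\Oc(1)$, such that $(v,a)=Sh$ satisfies
\[
v'-v+nK_0v+ap=h,\qquad a=\int_0^\infty hp\,e^{-x}dx.
\]
\end{lemma}

\begin{proof}
Let $\|h\|_Y\leq1$, define $a$ as stated, and put $g=h-ap$. Then $|a|+\|g\|_Y\lesssim1$ and $\int_0^\infty gp\,e^{-x}dx=0$. We solve $v'-v+nK_0v=g$ by the Volterra series
\[
v=\sum_{k\geq0}v_k,\qquad v_0=\int_0^xg,\qquad v_{k+1}=\int_0^x(v_k-nK_0v_k).
\]
For any $R$ and $|x|\leq R$, induction gives $|v_k|\leq C_R(1+n/\delta)^k|x|^{k+\delta}/k!$. So $v$ and $u=K_0v$ are holomorphic on $\Omega$, and $|u|+|v|\leq C_R'|x|^\delta$ for $|x|\leq R$.

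Fix $R\geq1$ larger than the moduli of the zeros of $p$. It remains to bound $v$ for $|x|\geq R$. We have $v=xu'$ and $xu''+(1-x)u'+nu=g$, hence $\big(xe^{-x}(pu'-p'u)\big)'=gp\,e^{-x}$. Therefore
\[
xp^2\Big(\frac up\Big)'=e^x\int_0^x(gp)(s)e^{-s}ds=-\int_0^\infty(gp)(x+s)e^{-s}ds=\Oc(|x|^{2n+\delta}).
\]
The middle equality holds for $x>0$ by the choice of $a$, and on $\Omega$ by analytic continuation. Thus $(u/p)'=\Oc(|x|^{\delta-1})$. Integrating along rays from $|x|=R$ gives $u/p=\Oc(|x|^\delta)$. We conclude that $v=xp\,(u/p)'+xp'\,(u/p)=\Oc(|x|^{n+\delta})$.
\end{proof}

\subsection{Conclusion via a contraction, proof of Proposition \ref{pr:f}}\label{sec:fix}

\begin{proof}[Proof of Proposition \ref{pr:f}]
\step{1}{Fixed point}
We look for $f=F+v$ and $\sigma=(1+a)/L$. By the definition of $E_1$ and $E_2$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:fix}
v'-v+nK_0v+ap=h(v,a):=-E_1-n(K-K_0)v-\frac{1+a}L(E_2+Kv).
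\end{equation}
We know \eqref{est:K}, and \eqref{est:E} implies
\begin{equation}\label{est:need}
\|E_1\|_Y\lesssim\ell^{-1},\qquad\|E_2\|_Y\lesssim1.
\end{equation}
So on the closed unit ball of $X\times\mathbb C$, the map $h$ has size and Lipschitz constant $\Oc(\ell^{-1})$ in $Y$. For $\e_0$ small, $S\circ h$ is a contraction of this ball. Its fixed point solves \eqref{eq:fix}, and
\begin{equation}\label{est:v}
\|v\|_X+|a|\lesssim\ell^{-1}.
\end{equation}
The iterates starting from $0$ are holomorphic in $(x,\e)$ and converge locally uniformly, so $v$ and $a$ are holomorphic. For $x,\e>0$ the iterates are given by real formulas which use only the positive axis and do not involve $\e_0$.

\step{2}{Estimates}
By \eqref{est:K}, \eqref{est:E} and \eqref{est:v}, we have $\|h(v,a)+q/L\|_Y\lesssim\ell^{-2}$. The formula for $a$ in Lemma \ref{lem:inv} and \eqref{id:q} give $a=(1+\gamma+H_n)/L+\Oc(\ell^{-2})$, which is \eqref{est:sigma}. The bound \eqref{est:lead} follows from \eqref{est:E} and \eqref{est:v}.

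For $|x|\leq1$, Lemma \ref{lem:t} gives $|\sigma KF|\lesssim1$. Every term on the right of
\[
v'=v-\mu Kv+p-E_1-\sigma KF
\]
is then bounded, so $|v|\lesssim|x|$ there. Together with \eqref{est:v}, this is the first bound in \eqref{est:f}. The second is in Lemma \ref{lem:t}.
\end{proof}

\section{Stability under perturbations, proof of Proposition \ref{pr:pert}}\label{sec:pert}

\begin{proof}[Proof of Proposition \ref{pr:pert}]
Here $x>0$ and $\e=\e_0$. Let $\theta=\exp(\int_\zeta^\infty P(s)\,ds/s)$, viewed as a function of $x$. Then $\bar w$ is a multiple of $w/\theta$, and $x\theta'=-P\theta/2$. From \eqref{def:P} and \eqref{id:div},
\[
|\theta-1|\lesssim\frac1\ell\,\frac\e{x+\e},\qquad(\bar\As^\zeta-2\beta)(\theta\psi f)=2\beta\,\big(x\theta\psi(f'-f)\big)'.
\]
So the perturbation only replaces $\psi$ by $\theta\psi$.

\step{1}{Self-adjointness and counting}
The function $g_*$ becomes a multiple of $\sqrt\theta g_*$, and $\chi$ becomes $\chi-P/(2\zeta)$. Since $|\chi|\lesssim\zeta^{-1}+\zeta$, the potentials $V_\pm$ change by
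\[
\Oc\Big(\frac1\ell\,\frac{\nu^2(1+\zeta^2)}{(\nu^2+\zeta^2)^2}\Big).
\]
This is a bounded function of $\zeta$, and for small $\nu$ it is dominated by the last term in \eqref{id:V}. Moreover $\bar\As^\zeta-\As^\zeta$ is a first order operator with bounded coefficients. The proofs of essential self-adjointness, of compactness and of \eqref{est:count} therefore apply to $\bar\As^\zeta$.

\step{2}{Eigenfunctions}
The operator $K$ becomes $\bar K=\theta^{-1}K(\theta\,\cdot)$. This multiplies the kernel in \eqref{id:K} by $\theta(\tau x)/\theta(x)=1+\Oc\big(\ell^{-1}\e/(\tau x+\e)\big)$. Hence
\[
\|(\bar K-K)v\|_Y\lesssim\frac{\e^\delta}\ell\|v\|_X,\qquad|(\bar K-K)1|\lesssim\frac1\ell K\Big(\frac\e{x+\e}\Big)=\frac1{2\ell}.
\]
As $\|F-1\|_X\lesssim\ell$, we get $\|(\bar K-K)F\|_Y\lesssim\ell^{-1}$. So \eqref{est:K} and \eqref{est:need} remain true with $\bar K$ in place of $K$ and the same $F$.

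Lemma \ref{lem:inv} holds, with the same proof, for continuous functions on $(0,\infty)$. The contraction of Section \ref{sec:fix} thus gives $(\bar v,\bar a)$ satisfying \eqref{est:v}. Then $\bar\phi_{n,\nu}=\frac\beta2\theta\psi(F+\bar v)$ is an eigenfunction, with eigenvalue
\[
2\beta\Big(1-n-\frac{1+\bar a}L\Big)=\lambda_{n,\nu}+\Oc(\ell^{-2}).
\]
By \eqref{est:count} these are the first $N+1$ eigenvalues. Finally, $\bar\phi_{n,\nu}-\phi_{n,\nu}=(\theta-1)\phi_{n,\nu}+\frac\beta2\theta\psi(\bar v-v)$. By \eqref{est:v} its norm in $L^2_w$ is $\Oc(\ell^{-1})(\|\phi_{n,\nu}\|_{L^2_w}+1)$, and \eqref{est:norm} concludes the proof.
\end{proof}

\end{document}
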